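\documentclass{elsarticle}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{A short proof that differential polynomial rings over locally nilpotent rings can fail to be Jacobson radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Smoktunowicz and Ziembowski: over every field there is a locally nilpotent algebra $R$ with a derivation $D$ for which $R[X; D]$ is not Jacobson radical. The proof comes down to reading off one coefficient in a product of commuting linear polynomials.
\end{abstract}
\end{frontmatter}

\section{Introduction}

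Given a ring $R$, not necessarily with identity, and a derivation $D$ of $R$, we write $R[X; D]$ for the differential polynomial ring. Its elements are the finite sums $\sum_{i\geq 0} r_iX^i$ with $r_i\in R$, and they are multiplied using the rule $Xr = rX + D(r)$. A ring is locally nilpotent if each of its finite subsets generates a nilpotent subring.

In 1956, S. A. Amitsur \cite{Amitsur} showed that the Jacobson radical of $R[X]$ has the form $N[X]$ for a nil ideal $N$ of $R$. Later M. Ferrero, K. Kishimoto and K. Motose \cite{FKM} proved that the Jacobson radical of $R[X; D]$ is likewise extended from an ideal of $R$. If $R$ is locally nilpotent, then $R[X]$ is locally nilpotent and hence Jacobson radical. In 2011, I. P. Shestakov asked what happens in the presence of a derivation (see \cite{SZ}).

\begin{question}[Shestakov]
Must $R[X; D]$ be Jacobson radical whenever $R$ is locally nilpotent?
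\end{question}

A. Smoktunowicz and M. Ziembowski \cite{SZ} gave a counterexample over every field. On the positive side, J. P. Bell, B. W. Madill and F. Shinko \cite{BMS} showed that the answer is yes if $R$ satisfies a polynomial identity, and B. Greenfeld et al. \cite{GSZ} did the same for prime radical $R$.

In this paper we reprove the main theorem of \cite{SZ}, over every field and without relying on any earlier result. The original argument is the only other proof known to us. It takes eight lemmas, which enlarge the ideal of relations to a sum of auxiliary subspaces and follow coefficients modulo these subspaces through a double induction. We replace all of this by one substitution into a commutative polynomial ring. After the substitution, an explicit monomial occurs in a high power of the relevant element (Lemma \ref{occurs}), and a degree count excludes it from the relations (Lemma \ref{absent}).

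Several ingredients come from earlier work. From \cite{SZ} we take the generators $x_i = D^i(x_0)$, the idea of killing all long words in the first few of them, the element $x_0X$, and the reduction to non-nilpotence by a grading. In \cite{Smoktunowicz}, A. Smoktunowicz realizes $D$ as commutation with a generator $y$ of a free algebra, and exploits the invariance of the commutators under $y\mapsto y+t$. Encoding words by commutative monomials, with one variable for each gap between distinguished letters, is a classical device, used for instance by E. Formanek \cite{Formanek}. Windows that recur periodically at every scale are familiar from constructions of nil and graded-nil algebras; see \cite{EFGK, GKV} for recent examples. What we add is to translate $y$ by an independent variable on each middle-third interval of integers, and to extract the leading monomial.

\section{On the Jacobson radical and graded algebras}

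In this section we reduce the problem to showing that a single element is not nilpotent. The argument is standard. Throughout, $K$ is an arbitrary field.

\begin{proposition}\label{graded}
Let $S = \bigoplus_{n\geq 0}S(n)$ be a graded $K$-algebra with identity, and let $y\in S(0)$ and $a\in S(1)$. Let $R$ be a subalgebra of $S$, not necessarily with identity, which contains $a$ and is closed under the derivation $D(r) = yr - ry$. If $R[X; D]$ is Jacobson radical, then $ay$ is nilpotent.
\end{proposition}

\begin{proof}
Since $yr = ry + D(r)$, the map $\sum r_iX^i\mapsto \sum r_iy^i$ is a ring homomorphism $R[X; D]\to S$. It sends the quasi-invertible element $aX$ to $ay$, so $(1-ay)f = 1$ for some $f\in S$. Comparing homogeneous components in $f = 1 + ayf$ gives $f_0 = 1$ and $f_{n} = ayf_{n-1}$ for $n\geq 1$. Thus $(ay)^n = f_n$, and this is zero for large $n$.
\end{proof}

\section{Shestakov's question}

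In this section we construct the example. We begin with the relations and the substitution.

Let $F = K\langle a, y\rangle$ be the free algebra with identity. We grade it by letting $F(n)$ be the span of the words containing exactly $n$ letters $a$. Define elements of $F(1)$ by
$$x_0 = a, \qquad x_{i+1} = yx_i - x_iy,$$
and let $I$ be the homogeneous ideal of $F$ generated by all products
\begin{equation}\label{relations}
x_{i_1}x_{i_2}\cdots x_{i_N}, \quad\text{where } k\geq 1,\quad N = 4\cdot 3^k,\quad 0\leq i_1, \ldots, i_N < 2^{k-1}.
\end{equation}
Our aim is to show that $ay$ is not nilpotent modulo $I$.

For $k\geq 0$, a \emph{block of level $k$} is a set of $3^k$ consecutive integers of the form
$$B = \{j : (3m+1)3^k\leq j < (3m+2)3^k\}, \qquad m = 0, 1, 2, \ldots,$$
and we write $k(B) = k$. In base $3$, the elements of $B$ have the digit $1$ at $3^k$, they share all higher digits, and their last $k$ digits are arbitrary. So an integer $j\geq 0$ lies in one block for each of its digits equal to $1$, and these blocks have different levels.

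Let $P$ be the commutative polynomial ring over $K$ with one variable $s_B$ for each block $B$, and put
$$\lambda_j = 1 + \sum_{B\ni j}s_B \qquad (j\geq 0).$$
We define a $K$-linear map $\phi: F\to P$ on words by
\begin{equation}\label{phi}
\phi(y^{e_0}ay^{e_1}a\cdots ay^{e_n}) = \lambda_0^{e_0}\lambda_1^{e_1}\cdots\lambda_n^{e_n}.
\end{equation}
For the next two lemmas we fix $n = 3^h - 1$ with $h\geq 1$, and consider the monomial
$$\mu = \prod_{B\subseteq\{1, \ldots, n\}}s_B^{\,2^{k(B)}}.$$

For example, if $n = 8$ the blocks involved are $\{1\}, \{4\}, \{7\}$ and $\{3,4,5\}$. Calling their variables $s_1, s_4, s_7$ and $t$, we have $\mu = s_1s_4s_7t^2$ and
$$\phi((ay)^8) = (1+s_1)(1+t)(1+t+s_4)(1+t)(1+s_7).$$

\begin{lemma}\label{occurs}
The coefficient of $\mu$ in $\phi((ay)^n)$ is $1$.
\end{lemma}

\begin{proof}
We have $\phi((ay)^n) = \lambda_1\cdots\lambda_n$. Give each variable $s_B$ the weight $1/|B|$, and give a monomial the sum of the weights of its factors. Then $\lambda_j$ has a unique term of greatest weight. It is $s_B$ for the smallest block $B$ containing $j$, or $1$ if no block contains $j$. The product of these terms is the unique term of greatest weight in the expansion of $\lambda_1\cdots\lambda_n$, so it has coefficient $1$.

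This product is $\mu$. Indeed, as $n = 3^h-1$, every block which meets $\{1, \ldots, n\}$ is contained in it. A block $B$ of level $k$ is the smallest block containing $j\in B$ exactly when the last $k$ digits of $j$ all belong to $\{0, 2\}$, and this happens for $2^k$ elements $j$ of $B$.
\end{proof}

\begin{lemma}\label{absent}
For any $f\in I\cap F(n)$, the coefficient of $\mu$ in $\phi(f)$ is $0$.
\end{lemma}

\begin{proof}
By linearity we may assume that
$$f = (y^{e_0}a\cdots ay^{e_p})\, x_{i_1}\cdots x_{i_N}\, (y^{e_q}a\cdots ay^{e_n}),$$
where $k, N, i_1, \ldots, i_N$ are as in \eqref{relations}, $p\geq 0$ and $q = p+N\leq n$. By \eqref{phi}, inserting a letter $y$ into a word, with $j$ letters $a$ to its left, multiplies the image of the word by $\lambda_j$. Hence
$$\phi(ux_{i+1}v) = (\lambda_{j-1} - \lambda_j)\,\phi(ux_iv) \qquad\text{for } u\in F(j-1),\ v\in F.$$
Using this repeatedly we get
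\begin{equation}\label{product}
\phi(f) = \lambda_0^{e_0}\cdots\lambda_p^{e_p}\cdot\prod_{j=p+1}^{q}(\lambda_{j-1} - \lambda_{j})^{i_{j-p}}\cdot\lambda_q^{e_q}\cdots\lambda_n^{e_n}.
\end{equation}

Blocks of level $k$ recur with period $3^{k+1}$, so one of them, say $B = \{b, \ldots, c\}$, satisfies $p < b\leq p+3^{k+1}$. Then $c = b + 3^k - 1 < p + 4\cdot 3^k = q$. In particular $B\subseteq\{1, \ldots, n\}$, so $\mu$ has degree $2^k$ in $s_B$.

On the other hand, $s_B$ does not occur in $\lambda_j$ for $j\leq p$ or $j\geq q$. It occurs in $\lambda_{j-1} - \lambda_j$ only for $j = b$ and $j = c+1$, because it cancels when both $j-1$ and $j$ lie in $B$. By \eqref{product}, the degree of $\phi(f)$ in $s_B$ is therefore at most
$$i_{b-p} + i_{c+1-p} < 2^{k-1} + 2^{k-1} = 2^k.$$
Thus $\mu$ does not occur in $\phi(f)$.
\end{proof}

\begin{theorem}[Smoktunowicz and Ziembowski]
Over every field $K$ there is a locally nilpotent algebra $R$ with a $K$-linear derivation $D$ for which $R[X; D]$ is not Jacobson radical.
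\end{theorem}

\begin{proof}
Let $S$ be the graded algebra $F/I$, and keep the names $a, y, x_i$ for the images of these elements in $S$. Let $R\subseteq S$ be the span of all nonempty products of $x_0, x_1, \ldots$. The derivation $D(r) = yr - ry$ sends $x_i$ to $x_{i+1}$, so the subalgebra $R$ is closed under $D$.

Any finite subset of $R$ lies, for some $k\geq 1$, in the subalgebra of $R$ generated by the $x_i$ with $i < 2^{k-1}$. By \eqref{relations}, every product of $4\cdot 3^k$ elements of this subalgebra is zero. Hence $R$ is locally nilpotent.

By Lemmas \ref{occurs} and \ref{absent}, $(ay)^{3^h-1}\neq 0$ in $S$ for every $h\geq 1$. So $ay$ is not nilpotent, and by Proposition \ref{graded} the ring $R[X; D]$ is not Jacobson radical.
\end{proof}

\begin{remark}
The proof also covers the particular algebra $R'$ constructed in \cite{SZ}. That algebra is generated by $x_0, x_1, \ldots$, with $D(x_i) = x_{i+1}$. Its relations are, for each $k\geq 1$, the words of length $2\cdot 100^{k^2}$ in $x_0, \ldots, x_{k-1}$ together with all their derivatives. Since $k\leq 2^{k-1}$ and $4\cdot 3^k\leq 2\cdot 100^{k^2}$, these relations hold in $R$. Hence $R'[X; D]$ maps onto $R[X; D]$, and so it is not Jacobson radical either.
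\end{remark}

\begin{thebibliography}{9}

\bibitem{Amitsur} S. A. Amitsur, \emph{Radicals of polynomial rings}, Canad. J. Math. \textbf{8} (1956), 355--361.

\bibitem{BMS} J. P. Bell, B. W. Madill, F. Shinko, \emph{Differential polynomial rings over rings satisfying a polynomial identity}, J. Algebra \textbf{423} (2015), 28--36.

\bibitem{EFGK} W. Easton, S. Ford, B. Greenfeld, G. King, \emph{Nilpotent elements, noncommutative points and base field sensitivity}, J. Algebra \textbf{688} (2026), 735--754.

\bibitem{FKM} M. Ferrero, K. Kishimoto, K. Motose, \emph{On radicals of skew polynomial rings of derivation type}, J. London Math. Soc. (2) \textbf{28} (1983), 8--16.

\bibitem{Formanek} E. Formanek, \emph{Central polynomials for matrix rings}, J. Algebra \textbf{23} (1972), 129--132.

\bibitem{GKV} B. Greenfeld, G. King, L. Vendramin, \emph{The K\"othe conjecture via point modules}, arXiv:2609.15080 (2026).

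\bibitem{GSZ} B. Greenfeld, A. Smoktunowicz, M. Ziembowski, \emph{Five solved problems on radicals of Ore extensions}, Publ. Mat. \textbf{63} (2019), 423--444.

\bibitem{Smoktunowicz} A. Smoktunowicz, \emph{How far can we go with Amitsur's theorem in differential polynomial rings?}, Israel J. Math. \textbf{219} (2017), 555--608; arXiv:1504.01341.

\bibitem{SZ} A. Smoktunowicz, M. Ziembowski, \emph{Differential polynomial rings over locally nilpotent rings need not be Jacobson radical}, J. Algebra \textbf{412} (2014), 207--217; arXiv:1311.3571.

\end{thebibliography}

\end{document}
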